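\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\large\bf The product formula of Mumford forms by residue calculus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

We give a short proof of Ichikawa's formula, which expresses the Mumford
isomorphism over ${\mathbb Z}$, up to a sign, by infinite products over a
Schottky group. The constant is found by counting the poles of a differential
on the projective line, and the products are found by Cauchy's theorem.
Neither Quillen metrics nor arithmetic Schottky uniformization is used.
We also supply a power of the first multiplier which the printed formula omits.

\begin{center}
{\bf 1. Introduction}
\end{center}

Fix integers $g,k\geq 2$. Let $\overline{\mathcal M}_g$ be the stack of stable
curves of genus $g$ over ${\mathbb Z}$, with boundary divisor $\partial$.
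Write $\Omega$ for the relative dualizing sheaf, $\Lambda_k$ for the direct
image of $\Omega^k$, and $\lambda_k=\det\Lambda_k$. Mumford [M] constructed an
isomorphism
$$
\mu:\lambda_k\stackrel{\sim}{\longrightarrow}
\lambda_1^{\otimes d_k}\otimes{\mathcal O}(-e\,\partial),\qquad
d_k=6k^2-6k+1,\quad e=\frac{k(k-1)}{2},
$$
which is unique up to a sign. Its analogue in genus one is a power of
$\Delta=q\prod(1-q^m)^{24}$.

A normalized Schottky group $\Gamma=\langle\gamma_1,\dots,\gamma_g\rangle$
determines bases of the $1$-forms and of the $k$-forms on its Riemann surface
(see 2.1). Let $\omega\in\lambda_1$ and $\varphi\in\lambda_k$ be their exterior
products. Write $q_\gamma$ for the multiplier of $\gamma$, put
$q_i=q_{\gamma_i}$, and set
$$
Z(k)=\prod_{\{\gamma\}}\prod_{m\geq k}(1-q_\gamma^m),\qquad
F(k)=(1-q_2^{k-1})\prod_{m=1}^{k-1}(1-q_1^m)^2\cdot Z(k),
$$
and $F(1)=Z(1)$. Here $\{\gamma\}$ ranges over the primitive conjugacy classes.
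\vspace{2ex}

{\bf Theorem.} {\it For all $g,k\geq 2$, on the whole Schottky space,}
$$
\mu(\varphi)=\pm\,q_1^{e}\,\frac{F(1)^{d_k}}{F(k)}\,\omega^{\otimes d_k}.
$$

This is Ichikawa's theorem $c(g;k)=\pm1$ [I1, Theorem 6.1], with one
correction. The factor $q_1^e$, which corresponds to the leading $q$ of
$\Delta$, is not printed there. The printed formula holds once the first
normalized $k$-form is divided by $q_1^e$. Without this rescaling it holds for
no constant: as the multipliers tend to $0$, the products tend to $1$, whereas
$\mu(\varphi)/\omega^{\otimes d_k}$ tends to $0$ by Proposition 3.1 below.

The proof in [I1] has two stages. The two sides are first shown to be
proportional, using Deligne's isometry [D] and the formulas of Zograf [Z1, Z2]
and McIntyre--Takhtajan [MT] for determinants of Laplacians. The constant is
then found by degenerating a generalized Tate curve to a pointed Tate curve,
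with the help of Mumford isomorphisms for pointed curves. The later papers
[I2] and, for $k=2$, [I3] also rest on these analytic formulas and on
generalized Tate curves.

We replace both stages. For the constant, we pinch all $g$ handles at once.
The required integrality then reduces to the fact that, over any field, a
nonzero $k$-form on ${\mathbb P}^1$ has at least $2k$ poles (Section 3). For the
proportionality, we define by contour integrals a holomorphic $1$-form on the
moduli space (Section 4). For small multipliers it is the logarithmic
derivative of the ratio of the two sides (Section 5). So this ratio continues
to a holomorphic function on the moduli space, and it is constant (Section 6).

The idea of fixing the constant by integrality, and the rescaling of periods in
a neck, come from [I1]. Section 4 is an explicit form of the connection of
Beilinson--Schechtman [BS], Kontsevich [Ko] and
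Arbarello--De Concini--Kac--Procesi [ADKP]. The expression $T_k$ used there is
the stress tensor of conformal field theory. Its evaluation by Poincar\'e series
follows Martinec [Ma], Zograf [Z2] and [MT]; see also Tuite--Welby [TW]. For
$k=2$ the products appear in the string measure of [DFLS]. We prove all that we
need of these constructions.

\begin{center}
{\bf 2. Schottky groups and nodal curves}
\end{center}

2.1. \
Throughout, $\oint$ denotes the contour integral {\it divided by}
$2\pi\sqrt{-1}$. Let $a$ range over $\pm1,\dots,\pm g$, put
$\gamma_{-a}=\gamma_a^{-1}$, and let $x_a$ be the attractive fixed point of
$\gamma_a$. The group is {\it normalized} if $x_1=0$, $x_{-1}=\infty$, $x_2=1$.
There are Jordan domains $D_a\ni x_a$ with disjoint closures such that
$\gamma_a({\mathbb P}^1-D_{-a})=\overline{D_a}$. Let $C_a$ be the oriented
boundary of $D_a$. The surface $X$ of $\Gamma$ is obtained from
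${\mathcal F}={\mathbb P}^1-\bigcup D_a$ by gluing $C_{-i}$ to $C_i$.

Let $P$ be the space of polynomials $p$ of degree $\leq 2k-2$, regarded as the
sections $p(z)\,dz^{1-k}$ of $\Omega^{1-k}$ on ${\mathbb P}^1$. The group acts
by $\gamma_*p=p(\gamma^{-1}z)\,(\gamma^{-1})'(z)^{1-k}$. The {\it periods} are
the linear forms $\pi_a(p):\eta\mapsto\oint_{C_a}\eta\,p$ on $k$-forms. The
{\it normalized basis} of $H^0(X,\Omega^k)$ is the basis dual to the
$N=(2k-1)(g-1)$ periods
\begin{equation}
\begin{gathered}
\pi_1(z^{k-1}),\qquad \pi_2\bigl((z-1)^j\bigr)\quad(1\leq j\leq 2k-2),\\
\pi_i(z^j)\quad(3\leq i\leq g,\ 0\leq j\leq 2k-2).
\end{gathered}
\tag{2.1}
\end{equation}
The normalized basis of $H^0(X,\Omega)$ is dual to $\pi_1(1),\dots,\pi_g(1)$.

The Schottky space is a connected complex manifold on which $\varphi$,
$\omega$, $F(k)$ and $F(1)$ are holomorphic, the last being defined by analytic
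continuation where its product diverges [MT]. It therefore suffices to prove
the Theorem on a nonempty open set. We use nothing else from [MT].
\vspace{2ex}

2.2. \
Let $A$ be the ring obtained from
${\mathbb Z}[x_{-2},x_{\pm3},\dots,x_{\pm g}]$ by inverting the differences of
the finite points $x_a$. Gluing $x_i$ to $x_{-i}$ on ${\mathbb P}^1_A$ for every
$i$ gives a stable curve $X_0$ over $A$. As local coordinates at the $x_a$ take
$$
z_1=z,\qquad z_{-1}=1/z,\qquad z_a=\frac{z-x_a}{z-x_{-a}}\quad(|a|\geq2).
$$
In these coordinates the gluing by $\gamma_i$ reads $z_iz_{-i}=q_i$. This
equation makes sense also for $q_i=0$. It defines a family of stable curves
over a small polydisc
$$
U=\{(x,q): |x_a-x_a^0|<\epsilon,\ |q_i|<\epsilon\}\subset{\mathbb C}^{3g-3},
$$
where $x^0$ is any complex point of ${\rm Spec}\,A$. Over $q=0$ the family is
$X_0$. Over $U^*=\{q_1\cdots q_g\neq0\}$ it is the Schottky family, with
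$D_{\pm i}=\{|z_{\pm i}|<|q_i|^{1/2}\}$. We decrease $\epsilon$ whenever
necessary.

Outside a fixed small disc about $x^0_{-a}$, the map $\gamma_a$ has spherical
derivative $O(\epsilon)$. There are at most $(2g)^n$ reduced words of length
$|\gamma|=n$. By the chain rule, $\sum_\gamma|\gamma'(z)|$ therefore converges
uniformly near ${\mathcal F}$, in the spherical metric, and
$|q_\gamma|\leq({\rm const}\cdot\epsilon)^{|\gamma|}$ for cyclically reduced
$\gamma$. The class of the $r$th power of a primitive element contains
$|\gamma|/r$ cyclically reduced words $\gamma$. Expanding the logarithm, we get
for every $k\geq1$
\begin{equation}
\log Z(k)=-\sum_{\gamma\neq1\ {\rm cyclically\ reduced}}
\frac{h(\gamma)}{|\gamma|},
\qquad h(\gamma)=\frac{q_\gamma^k}{1-q_\gamma}.
\tag{2.2}
\end{equation}
The series converges uniformly on $U^*$, and $F(k)\to1$ as $q\to0$.
\vspace{2ex}

2.3. \
We use three classical facts about moduli of curves.
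\begin{itemize}
\item[(F1)] The family over $U$ is a local universal deformation, in which
$\partial$ has equation $q_1\cdots q_g=0$. The pullback of
${\mathcal O}(-\partial)$ to ${\rm Spec}\,A$ is
$\bigotimes_a T^*_{x_a}{\mathbb P}^1_A$, and at $q=0$ the generator
$q_1\cdots q_g$ corresponds to $\bigotimes_a dz_a$
([DM, Section 1], [K], [ACG, Chapters XI, XIII]).
\item[(F2)] For $g\geq2$ the mapping class group has finite abelianization
[FM, Section 5.1].
\item[(F3)] For $g\geq3$ every holomorphic function on
${\mathcal M}_g({\mathbb C})$ is constant. This follows from the Satake
compactification [HM, Chapter 2].
\end{itemize}

\begin{center}
{\bf 3. The Mumford form on rational nodal curves}
\end{center}

Write $\mu(\varphi)=M\,\omega^{\otimes d_k}$ on $U^*$.
\vspace{2ex}

{\bf Proposition 3.1.} {\it The function $M/q_1^e$ extends holomorphically to
$U$, and its restriction to $q=0$ is a unit of $A$.}
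\vspace{2ex}

{\it Proof.}
On the neck $z_iz_{-i}=q_i$, a section of $\Omega^k$ has an expansion
$$
\Bigl(\sum_{n\geq0}\ell_{i,n}z_i^n+\sum_{n>0}\ell_{i,-n}z_{-i}^n\Bigr)
\Bigl(\frac{dz_i}{z_i}\Bigr)^k.
$$
The $\ell_{i,n}$ are holomorphic linear forms on $\Lambda_k$ over $U$. At $q=0$
they are, up to a sign, Laurent coefficients at $x_{\pm i}$, so they are
defined over $A$. Consider the $N$ forms
\begin{equation}
\ell_{1,0},\qquad \ell_{2,n}\quad(-k<n<k-1),\qquad
\ell_{i,n}\quad(i\geq3,\ |n|<k).
\tag{3.1}
\end{equation}
Suppose that they kill a section of $\Omega^k$ on the fiber of $X_0$ over some
residue field of $A$. As a $k$-form on ${\mathbb P}^1$, this section has poles
of order at most $k-1$ at $0$ and at $\infty$, at most a simple pole at $1$, and
no other pole. That allows only $2k-1$ poles, so the section is zero. Since
$H^0(X_0,\Omega^k)$ is locally free of rank $N$ and commutes with base change,
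(3.1) is an $A$-basis of its dual.

The exterior product of the basis dual to (3.1) is thus a frame $\beta$ of
$\lambda_k$ on $U$ which restricts at $q=0$ to a generator over $A$. The same
holds for $\omega$ in $\lambda_1$, because on $1$-forms $\pi_i(1)=\ell_{i,0}$,
and a $1$-form on ${\mathbb P}^1$ without poles is zero. As $\mu$ is an
isomorphism over ${\mathbb Z}$, (F1) gives
$$
\mu(\beta)=f\cdot(q_1\cdots q_g)^e\,\omega^{\otimes d_k},\qquad
f\in{\mathcal O}(U),\quad f|_{q=0}\in A^\times.
$$

It remains to compare $\beta$ with $\varphi$. For $|n|<k$ put
$p_{i,n}=z_i^{-n}(dz_i/z_i)^{1-k}\in P$. Substituting $z_{-i}=q_i/z_i$ in the
expansion gives
$$
\pi_i(p_{i,n})=q_i^{\max(-n,0)}\,\ell_{i,n}.
$$
As polynomials, $p_{1,0}=z^{k-1}$ and
$$
p_{i,n}=(x_i-x_{-i})^{1-k}(z-x_i)^{k-1-n}(z-x_{-i})^{k-1+n}\qquad(i\geq2).
$$
Since $x_i-x_{-i}$ is a unit, the $p_{i,n}$ with $i\geq2$ fixed form an
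$A$-basis of the polynomials of degree $\leq2k-2$. The $p_{2,n}$ with
$n\neq k-1$ form an $A$-basis of those vanishing at $1$. Hence the exterior
product of (2.1) is that of (3.1) multiplied by
$\varepsilon\,(q_2\cdots q_g)^e$ for some $\varepsilon\in A^\times$.
Dually $\beta=\varepsilon\,(q_2\cdots q_g)^e\varphi$, so
$M/q_1^e=f/\varepsilon$. \ $\square$

\begin{center}
{\bf 4. A holomorphic $1$-form on the moduli space}
\end{center}

4.1. \
The definitions of this subsection apply to every weight $k\geq1$. Let
${\mathcal X}\to S$ be a holomorphic family of compact Riemann surfaces of
genus $g$ over a manifold. Let $\tau$ be a tangent vector at a point of $S$,
let $X$ be the fiber there, and let $(\eta_j)$ be a local frame of $\Lambda_k$.
We make three choices.
\begin{itemize}
\item A {\it cut} $C\subset X$ is a finite union of disjoint smooth oriented
simple closed curves, with a coordinate $z$ on an annulus around each.
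\item A {\it lift} $V$ is a holomorphic section of $T{\mathcal X}$ over $X-C$
which projects to $\tau$ and continues holomorphically across $C$ from either
side. Its jump, left minus right, is a vector field $v(z)\partial_z$ on $X$
near $C$. If locally $V=\tau+u(z)\partial_z$, the Lie derivative is
$L_V(f\,dz^k)=(\tau f+uf'+ku'f)\,dz^k$.
\item A {\it kernel} $K(z,w)\,dz^kdw^{1-k}$ is defined for $z\in X$ and $w$
near $C$. It is holomorphic off the diagonal, and near the diagonal
$K=(w-z)^{-1}+R(z,w)$ with $R$ holomorphic. For $k=1$ we also allow a simple
pole at one fixed point $z=o\notin C$.
\end{itemize}

For any point $o$ there is a kernel defined for all $w\neq o$. Indeed, kernels
exist locally in $w$ by Riemann--Roch, two of them differ by a holomorphic
family of holomorphic $k$-forms, and $X-\{o\}$ is Stein. Likewise $\tau$ lifts
holomorphically over $X-\{o\}$ and over a disc about $o$, so there is a lift
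whose cut is a small circle about $o$. Locally on $S$ the complement of a
section of ${\mathcal X}$ is Stein, so these choices can be made
holomorphically in the point of $S$.

By Cauchy's formula the two terms of
$$
B\eta_j=L_V\eta_j-\oint_C K(\,\cdot\,,w)\,L_v\eta_j(w)
$$
have the same jump along $C$. A $1$-form cannot have just one simple pole, so
for all $k\geq1$ this defines an endomorphism $B$ of $H^0(X,\Omega^k)$. Put
$$
T_k=\bigl((1-k)\partial_zR-k\,\partial_wR\bigr)\big|_{w=z},\qquad
\theta_k={\rm tr}\,B+\oint_C v\,T_k\,dz.
$$
Adding the exact form $k\,d\bigl(v(z)R(z,z)\bigr)$ to the integrand gives
\begin{equation}
\oint_C v\,T_k\,dz=\oint_C(v\,\partial_zR+kv'R)\big|_{w=z}\,dz.
\tag{4.1}
\end{equation}

{\bf Lemma 4.1.} {\it
{\rm (1)} Multiplying the frame by a matrix $G$ adds $\tau(\log\det G)$ to
$\theta_k$.

{\rm (2)} $\theta_k$ does not depend on the kernel.

{\rm (3)} $\theta_k-d_k\theta_1$ does not depend on the coordinates, the cut or
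the lift. As a function of $\tau$ it is a holomorphic $1$-form on $S$.}
\vspace{2ex}

{\it Proof.}
(1) is the Leibniz rule for $L_V$.

(2) Adding $\eta_j(z)f(w)$ to $K$ subtracts $\oint_Cf\,L_v\eta_j$ from
${\rm tr}\,B$, and adds the same amount to (4.1). Two kernels differ by a sum of
such terms and, if $k=1$ and $o$ is moved, by a form independent of $w$. That
form changes neither $T_1$ nor $B$, because $L_v\eta_j$ is exact for $k=1$.

(3) Let $\tilde z=f(z)$ be another coordinate. Put $z=y-t/2$, $w=y+t/2$,
$m=k-\frac12$, $\nu=f''(y)/f'(y)$, and let $\sigma=\nu'-\nu^2/2$ be the
Schwarzian derivative. Taylor expansion gives
\begin{align*}
\frac{f'(z)^kf'(w)^{1-k}}{f(w)-f(z)}
&=\frac{\sqrt{f'(z)f'(w)}}{f(w)-f(z)}\Bigl(\frac{f'(z)}{f'(w)}\Bigr)^m\\
&=\frac1t-m\nu+\Bigl(\frac{\sigma}{12}+\frac{m^2\nu^2}{2}\Bigr)t+O(t^2).
\end{align*}
Since $T_k=-(m\partial_y+\partial_t)R|_{t=0}$, the regular part of this
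expression contributes $(m^2-\frac1{12})\sigma=d_k\sigma/6$ to $T_k$. The rest
of $R$ is $\tilde R(f(z),f(w))f'(z)^kf'(w)^{1-k}$, whose contributions involving
$f''$ cancel. Thus
$$
T_k=(\tilde T_k\circ f)\,f'^2+d_k\,\sigma/6,
$$
and $Q=(T_k-d_kT_1)\,dz^2$ is a quadratic differential. This proves the
independence of the coordinates.

The quantity $\theta_k-d_k\theta_1$ is linear in $V$, and is unchanged if curves
with no jump are added to $C$. Any two lifts can be compared with a third whose
cut is a small circle disjoint from both of their cuts. So it suffices to show
that $\theta_k-d_k\theta_1=0$ when $\tau=0$, that is, when $V$ is tangent to
$X$. Splitting $V$ into its parts inside and outside a small disc disjoint from
$C$, we may assume that $V$ vanishes near a point $o\notin C$. By (2) we may use
kernels defined for all $w\neq o$. Now apply Cauchy's formula to $L_V\eta_j$,
and Cauchy's theorem to the $1$-form $VQ$, on the components of $X-C$. They give
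$B=0$ in both weights and $\oint_CvQ=0$, as required. Holomorphy follows by
making the choices holomorphically. \ $\square$
\vspace{2ex}

4.2. \
Let $k\geq2$, and let $M$ be the function which represents $\mu$ in the chosen
frames of $\Lambda_k$ and $\Lambda_1$. By Lemma 4.1,
$$
\Theta=d\log M-\theta_k+d_k\theta_1
$$
is independent of all choices, including the frames. It is therefore a
holomorphic $1$-form on Teichm\"uller space which is invariant under the mapping
class group.

\begin{center}
{\bf 5. Variation of the infinite products}
\end{center}

Return to the normalized bases on $U^*$, and put
$$
\Phi=\frac{M\,F(k)}{q_1^e\,F(1)^{d_k}}.
$$
The Theorem asserts that $\Phi=\pm1$.
\vspace{2ex}

{\bf Proposition 5.1.} {\it On $U^*$ we have $\Theta=d\log\Phi$.}
\vspace{2ex}

{\it Proof.}
Fix a point $o$ in the interior of ${\mathcal F}$, independent of the
parameters. Cut $X$ along the curves $C_a$ with $a<0$, using the coordinate
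$1/(z-o)$ near them. Let $V$ be differentiation along $\tau$ at fixed
$z\in{\mathcal F}$. Its jump along $C_a$ is the infinitesimal M\"obius
transformation $v_a=(\tau\gamma_a)\circ\gamma_a^{-1}$. It suffices to show that,
for these choices and the normalized bases,
\begin{equation}
\theta_k=-\tau\log\bigl(q_1^{-e}F(k)\bigr)\quad(k\geq2),\qquad
\theta_1=-\tau\log F(1).
\tag{5.1}
\end{equation}

{\it Step 1: the finite factors.}
Let $W=H^0\bigl(X,\Omega^k((2k-1)o)\bigr)$, which has dimension $(2k-1)g$.
Since $L_V$ does not increase the order of a pole at $o$, the definition of
$\theta_k$ applies also to frames of $W$ and to kernels with a pole of order
$\leq2k-1$ at $z=o$. Parts (1) and (2) of Lemma 4.1 remain true, with the same
proofs.

Let $k\geq2$. The polar part of $\eta\in W$ is given by the linear forms
$r(p):\eta\mapsto{\rm Res}_o(\eta p)$, $p\in P$. So (2.1) and
$r(1),r(z),\dots,r(z^{2k-2})$ together form a basis of $W^*$. The dual frame
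consists of the normalized basis and of $2k-1$ forms whose polar parts do not
depend on the parameters. For a kernel with no pole at $o$, the map $B$ sends
this whole frame into $H^0(X,\Omega^k)$. Hence this frame has the same
$\theta_k$ as the normalized basis.

The residue theorem on ${\mathcal F}$ and the relation
$\pi_{-i}(p)=-\pi_i(\gamma_{i*}p)$ give
$r(p)=\sum_{i=1}^g\pi_i(\gamma_{i*}p-p)$. Now
$\gamma_{1*}z^j=q_1^{k-1-j}z^j$ and $(\gamma_{2*}p)(1)=q_2^{k-1}p(1)$. Therefore,
modulo the forms (2.1),
$$
r(z^j)\equiv(q_1^{k-1-j}-1)\,\pi_1(z^j)+(q_2^{k-1}-1)\,\pi_2(1)
\qquad(0\leq j\leq2k-2).
$$
This system is triangular in $\pi_2(1)$ and the $\pi_1(z^j)$ with $j\neq k-1$.
Up to a sign, its determinant is
$$
E=(1-q_2^{k-1})\prod_{0<|m|<k}(1-q_1^m)=\pm\,q_1^{-e}F(k)/Z(k)\neq0.
$$
So the periods $\pi_i(z^j)$, with $1\leq i\leq g$ and $0\leq j\leq2k-2$, form a
basis of $W^*$. Let $\psi$ be the dual frame. By Lemma 4.1 (1), the value of
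$\theta_k$ for $\psi$ exceeds its value for the normalized basis by
$\tau\log E$. For $k=1$ we have $W=H^0(X,\Omega)$, and $\psi$ is the normalized
basis itself. Thus (5.1) amounts to the claim that $\theta_k=-\tau\log Z(k)$ for
the frame $\psi$, for every $k\geq1$.

{\it Step 2: the trace vanishes.}
From now on $z$ denotes the coordinate $1/(z-o)$, so that $o=\infty$. Take the
kernel
$$
K(z,w)=\sum_{\gamma\in\Gamma}\frac{\gamma'(z)^k}{w-\gamma z},
$$
which converges by 2.2 and has a pole of order $2k-1$ at $o$. Compute the
periods on circles $C_i'$ slightly outside $D_i$ $(i>0)$, held fixed as the
parameters vary. The periods of $\psi$ are constant, so those of $L_V\psi$
vanish. For $w\in C_a$ with $a<0$, the periods of $K(\,\cdot\,,w)$ are
$$
\sum_{\gamma\in\Gamma}\oint_{\gamma C_i'}\frac{(\gamma_*p)(z)}{w-z}\,dz.
$$
The integrands have poles only at $w$ and $\infty$. Both points lie inside the
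fundamental domain bounded by the $C_j'$ and the $\gamma_j^{-1}C_j'$, so no
$\gamma C_i'$ separates them, and every term is zero. Hence $B\psi$ has zero
periods, and $B=0$.

{\it Step 3: the integral.}
Near the cut, $R$ is the sum of the terms of $K$ with $\gamma\neq1$. By (4.1),
the contribution of $\gamma$ to $\oint_{C_a}v_aT_k\,dz$ is
$$
\frac{d}{dt}\Big|_{t=0}I_a\bigl(\gamma\circ\exp(tv_a)\bigr),
\qquad\mbox{where}\quad
I_a(\gamma)=\oint_{C_a}\frac{\gamma'(z)^k\,dz}{z-\gamma z}.
$$
Let $\gamma=\gamma_{a_1}\cdots\gamma_{a_n}$ be reduced. The integrand of $I_a$
has residue $h(\gamma)$ at the attractive fixed point, which lies in $D_{a_1}$.
Its only other poles on the sphere are the repulsive fixed point and
$\gamma^{-1}\infty$, both of which lie in $D_{-a_n}$. Hence
$$
I_a=(\delta_{a,a_1}-\delta_{a,-a_n})\,h
$$
on a neighborhood of $\gamma$ in $PGL_2({\mathbb C})$. In particular, only
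cyclically reduced words contribute.

For such a word, let $\tau_jh(\gamma)$ be the derivative of $h(\gamma)$ along
$\tau$ when only the $j$th letter is varied. To first order, $\gamma_a$ moves as
$\exp(tv_a)\gamma_a$ and $\gamma_{-a}$ as $\gamma_{-a}\exp(-tv_a)$. Since $h$ is
a class function, the contribution of $\gamma$ is
$\delta_{a,a_1}\tau_1h(\gamma)+\delta_{a,-a_n}\tau_nh(\gamma)$. Sum over $a<0$
and over the cyclically reduced words of length $n$. Rotating the words
cyclically, we obtain
$$
\sum_{\gamma:\,a_1<0}\tau_1h(\gamma)+\sum_{\gamma:\,a_n>0}\tau_nh(\gamma)
=\sum_\gamma\tau_1h(\gamma)=\frac1n\sum_\gamma\tau h(\gamma).
$$
By (2.2), the sum over $n$ is $-\tau\log Z(k)$. \ $\square$

\begin{center}
{\bf 6. Proof of the product formula}
\end{center}

6.1. \
We first show that $\Phi$ is constant. By Proposition 5.1, $\Theta$ is closed on
an open subset of Teichm\"uller space, hence everywhere. That space is simply
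connected, so $\Theta=dH$ with $H$ holomorphic. A mapping class changes $H$ by a
constant, and the resulting homomorphism to ${\mathbb C}$ is zero by (F2). Thus
$\exp H$ is a holomorphic function on ${\mathcal M}_g({\mathbb C})$. As $U^*$ is
connected, we may choose $H$ so that $\exp H=\Phi$ there. For $g\geq3$ this
function is constant by (F3).

For $g=2$, pull $\exp H$ back, by the curves $y^2=f(x)$, to the complement of
the discriminant in the space ${\mathbb P}^6$ of binary sextics. Let $f_0$ have
two double and two simple roots. The curve $y^2=f_0(x)$ is irreducible and
rational with two nodes, so we may take it as the center of $U$. By
Proposition 3.1 and 2.2, $\Phi$ is bounded near this center, so by (F1) our
function is bounded near $f_0$.

At a smooth point of the discriminant, expand the function in a Laurent series
in a transversal coordinate. The coefficients of the negative powers are
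holomorphic along the discriminant, and they vanish at smooth points near $f_0$.
The discriminant is irreducible, so its smooth locus is connected, and the
identity theorem shows that the function extends across this whole locus. By
Hartogs' theorem it extends to ${\mathbb P}^6$. Hence it is constant.
\vspace{2ex}

6.2. \
Finally let $q\to0$. Since $F(1)$ and $F(k)$ tend to $1$, Proposition 3.1 shows
that the constant $\Phi$ is a unit of $A$. In particular it is a rational
number. No prime is invertible in $A$, because the projective line has $2g$
distinct points over an infinite field of any characteristic. Therefore
$\Phi=\pm1$. This proves the Theorem on $U^*$, and by 2.1 on the whole Schottky
space. \ $\square$

\begin{center}
{\bf References}
\end{center}

\begin{itemize}

\item[{[ACG]}] E. Arbarello, M. Cornalba and P. A. Griffiths,
Geometry of algebraic curves II, Springer, 2011.

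\item[{[ADKP]}] E. Arbarello, C. De Concini, V. G. Kac and C. Procesi,
Moduli spaces of curves and representation theory,
Comm. Math. Phys. {\bf 117} (1988) 1--36.

\item[{[BS]}] A. A. Beilinson and V. V. Schechtman,
Determinant bundles and Virasoro algebras,
Comm. Math. Phys. {\bf 118} (1988) 651--701.

\item[{[D]}] P. Deligne, Le d\'eterminant de la cohomologie,
Contemp. Math. {\bf 67} (1987) 93--177.

\item[{[DM]}] P. Deligne and D. Mumford,
The irreducibility of the space of curves of given genus,
Publ. Math. IHES {\bf 36} (1969) 75--109.

\item[{[DFLS]}] P. Di Vecchia, M. Frau, A. Lerda and S. Sciuto,
A simple expression for the multiloop amplitude in the bosonic string,
Phys. Lett. B {\bf 199} (1987) 49--56.

\item[{[FM]}] B. Farb and D. Margalit,
A primer on mapping class groups, Princeton Univ. Press, 2012.

\item[{[HM]}] J. Harris and I. Morrison, Moduli of curves, Springer, 1998.

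\item[{[I1]}] T. Ichikawa,
A product formula of Mumford forms, and the rationality of Ruelle zeta values
for Schottky groups, arXiv:1409.1302.

\item[{[I2]}] T. Ichikawa,
Riemann-Roch isomorphism, Chern-Simons invariant and Liouville action,
arXiv:1411.3058; see also Chern-Simons invariant and Deligne-Riemann-Roch
isomorphism, Trans. Amer. Math. Soc. {\bf 374} (2021) 2987--3005.

\item[{[I3]}] T. Ichikawa,
An explicit formula of the normalized Mumford form, arXiv:1812.08331.

\item[{[K]}] F. F. Knudsen,
The projectivity of the moduli space of stable curves II, III,
Math. Scand. {\bf 52} (1983) 161--212.

\item[{[Ko]}] M. L. Kontsevich,
Virasoro algebra and Teichm\"uller spaces,
Funct. Anal. Appl. {\bf 21} (1987) 156--157.

\item[{[Ma]}] E. Martinec,
Conformal field theory on a (super-)Riemann surface,
Nuclear Phys. B {\bf 281} (1987) 157--210.

\item[{[MT]}] A. McIntyre and L. A. Takhtajan,
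Holomorphic factorization of determinants of Laplacians on Riemann surfaces and
a higher genus generalization of Kronecker's first limit formula,
Geom. Funct. Anal. {\bf 16} (2006) 1291--1323.

\item[{[M]}] D. Mumford, Stability of projective varieties,
Enseign. Math. {\bf 23} (1977) 39--110.

\item[{[TW]}] M. P. Tuite and M. Welby,
Some properties and applications of Bers quasiforms on Riemann surfaces,
arXiv:2306.08404.

\item[{[Z1]}] P. G. Zograf,
Liouville action on moduli spaces and uniformization of degenerate Riemann
surfaces, Leningrad Math. J. {\bf 1} (1990) 941--965.

\item[{[Z2]}] P. G. Zograf,
Determinants of Laplacians, Liouville action, and an analogue of the Dedekind
$\eta$-function on Teichm\"uller space, unpublished manuscript (1997);
the argument is presented in [MT].

\end{itemize}

\end{document}
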